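# Wigner functions for anharmonic oscillators in noncommutative phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Wigner functions of oscillators with confining polynomial potentials of any degree $2k\ge4$, in any dimension, on a noncommutative (NC) space and on a NC phase space. For small parameters we obtain the expansion in the position noncommutativity $\theta$ to all orders, with remainder at most $C^{N+1}(N!)^{(k-1)/(k+1)}\theta^N$. The expansion in the momentum noncommutativity converges. For quartic potentials the exact Wigner function is the Borel sum of its series. We also show that the exponent $(k-1)/(k+1)$ is optimal, and that Borel summation fails for $|X|^{2k}$ in every degree above four.

PACS numbers: 02.40.Gh, 03.65.Ca, 02.30.Lt

## 1 Introduction

Quantum mechanics with noncommuting coordinates and momenta has been examined in many models as a possible trace of short-distance geometry. The Wigner function suits these models, since all the commutators enter through one star product.

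Wang, Li and Dulat [1] treated the planar harmonic oscillator to first order in the NC parameters, by inserting a Bopp shift into its commutative Wigner function. Harmonic systems can in fact be solved exactly [2–5]. The general phase space formalism is given in Ref. [4], and its spectral theory at fixed NC parameters in Ref. [6]. Anharmonic energy levels have been computed to first order in the anharmonic coupling [7,8] and in a $1/N$ expansion [9]. Muthukumar and Mitra [7] found that the commutative limit is smooth in the first of these approximations.

To our knowledge, no exact expression and no remainder estimate has been obtained for an anharmonic NC Wigner function. The obstacle is that the Bopp shift turns a potential of degree $2k$ into a differential operator of order $2k$. The small parameter $\theta$ then multiplies the highest derivatives, and regular perturbation theory does not apply.

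Here we control the expansion to all orders, with no smallness assumption on the anharmonic couplings. Optimal truncation leaves an error $O(\exp(-c\,\theta^{-(k+1)/(k-1)}))$, and for quartic potentials the series determines the Wigner function exactly. We then prove that these results are sharp.

Complex scaling, the sign argument for imaginary parts and Borel summation are adapted from work on the ordinary coupling constant expansion [10,11]. Our derivative estimates follow the approach of Ref. [12] to the regularity of eigenfunctions.

Section 2 prepares the estimates for the commutative oscillator. Section 3 gives the expansion on a NC space and proves its sharpness. Section 4 passes to a NC phase space through an exact Bopp shift and states the main result, Theorem 3. The last section contains our conclusions.

## 2 Wigner functions and anharmonic oscillator

We put $\hbar=m=1$ and work in $d\ge2$ dimensions with

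$$H=\tfrac12p^2+V(x).\tag{1}$$

Here $V$ is a real polynomial of degree $2k\ge4$ whose leading homogeneous part $V_{2k}$ is positive away from the origin. Throughout,

$$\sigma=\frac{k-1}{k+1}.$$

Operators are Weyl ordered, and $G^w$ is the operator with symbol $G$. The letters $C,c$ denote positive constants that may change from line to line.

Let $\Pi$ be the parity, and let $T_z$ be the translation with $T_z^{-1}\hat zT_z=\hat z+z$, where $z=(x,p)$. The Wigner function of a finite-rank projection $Q$ is [13]

$$W(z)=\pi^{-d}\,\mathrm{tr}\,[\Pi\,T_z^{-1}QT_z].\tag{2}$$

If $Q$ is a spectral projection of $H(\hat z)$, then $T_z^{-1}QT_z$ is the corresponding projection of $H(\hat z+z)$. The point $z$ can therefore be treated as a parameter of the Hamiltonian.

Give each $x_i$ the weight $1$ and each $p_i$ the weight $k$. A *word* is a product of the $\hat x_i,\hat p_i$ in any order. Define

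$$\|u\|_j=\max\{\|wu\|:\ w\text{ a word of weight}\le j\},$$

the empty word included.

Let $K$ quantize a complex polynomial of weight at most $2k$ whose part of weight $2k$ vanishes on $\mathbb R^{2d}$ only at the origin. We use the following standard facts about such quasi-elliptic operators [14]. The Schwartz space $\mathcal S$ is a core for the maximal operator. If $u\in L^2$ and $Ku\in\mathcal S$, then $u\in\mathcal S$. Finally,

$$\|u\|_{2k}\le C(\|Ku\|+\|u\|),\tag{3}$$

with $C$ locally uniform in the coefficients.

**Lemma 1.** *Let $K$ range over a compact set of such operators, and let a circle $\Gamma$ lie in all their resolvent sets. There are $\Lambda,C\ge1$ such that the following holds with $M_j=\Lambda^j(j!)^{1/(k+1)}$.*

*(a) Let $\zeta\in\Gamma$, $m\ge0$ and $v\in\mathcal S$. If $\|v\|_j\le M_{j+m}$ for all $j\ge0$, then $\|(K-\zeta)^{-1}v\|_{j+2k}\le CM_{j+m}$ for all $j\ge0$.*

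*(b) Every unit vector $f$ in the range of the Riesz projection for $\Gamma$ satisfies $\|f\|_{j+2k}\le CM_j$ for all $j\ge 0$.*

*Proof.* Put $u=(K-\zeta)^{-1}v$. By (3), $\|u\|_{2k}\le C_1\|v\|$.

Consider a word of weight $n$ with $2k<n\le j+2k$. It contains letters of total weight exactly $2k$: two $p$'s, or one $p$ and $k$ $x$'s, or $2k$ $x$'s. Moving these letters to the left gives $w'w$, where $w'$ has weight $2k$ and $w$ has weight at most $j$. The reordering produces at most $2kn$ further words, of weight at most $j+k-1$.

Likewise, $[K,w]$ is a combination of at most $Cj$ words of weight at most $j+k-1$, with bounded coefficients. Applying (3) to $wu$ and enlarging $C_1$, we obtain

$$\|u\|_{j+2k}\le C_1\big(\|v\|_j+j\|u\|_{j+k-1}\big),\qquad j\ge1.\tag{4}$$

The definition of $M_j$ gives

$$j\,M_{\max(j-k-1,0)+m}\le\frac{k+1}{\Lambda}\,M_{j+m},\qquad j\ge1.\tag{5}$$

If $\Lambda\ge2C_1(k+1)$, induction using (4) and (5) proves (a) with $C=2C_1$.

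For (b), the range is a finite-dimensional subspace of $\mathcal S$. It is invariant under $K-\zeta$, which has norm at most some $C'$ on it. Let $a_j$ be the supremum of $\|f\|_j$ over its unit sphere. Then $a_{2k}\le C_1C'$, and (4) gives

$$a_{j+2k}\le C_1(C'a_j+ja_{j+k-1}).$$

The same induction yields $a_{j+2k}\le C_1C'M_j$ once $\Lambda\ge C_1(C'+k+1)$. ∎

We say that $f$ has a *Gevrey expansion with exponent $s$* on a ray or sector if

$$\Big|f(\theta)-\sum_{n<N}f_n\theta^n\Big|\le C^{N+1}(N!)^{s}|\theta|^N\qquad\text{for all }N\ge0\tag{6}$$

there. Such expansions are preserved under products. Near $\theta=0$ they are also preserved under inversion when $f_0$ is invertible.

The function $f$ is the *Borel sum of order $\rho$* of its series if it is holomorphic and satisfies (6) with $s=1/\rho$ in a sector $|\arg\theta|<\varphi_0$, $0<|\theta|<\theta_0$ with $\varphi_0>\pi/(2\rho)$. In that case [15] the series

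$$\mathcal B(\zeta)=\sum_n\frac{f_n\zeta^n}{\Gamma(1+n/\rho)}$$

converges near zero and continues analytically along the positive axis. There it is $O(e^{(\zeta/R)^\rho})$ for every $R<\theta_0$, and

$$f(\theta)=\int_0^\infty e^{-t}\,\mathcal B(\theta t^{1/\rho})\,dt,\qquad0<\theta<\theta_0.\tag{7}$$

## 3 Wigner functions for anharmonic oscillator on NC space

Let $\Theta$ be any real antisymmetric matrix. The relations $[\hat X_i,\hat X_j]=i\theta\Theta_{ij}$, $[\hat X_i,\hat P_j]=i\delta_{ij}$ and $[\hat P_i,\hat P_j]=0$ are realized by the Bopp shift

$$\hat X=\hat x-\tfrac\theta2\Theta\hat p,\qquad\hat P=\hat p.\tag{8}$$

We take $\theta>0$, since the other sign is covered by $\Theta\to-\Theta$.

To avoid repeating the argument in Section 4, we allow a slightly larger class of Hamiltonians. Let $F(y,p;\theta,\eta)$ be a polynomial of weight at most $2k$ in $(y,p)$, where $y$ has weight $1$. Let $S(\theta,\eta)$ be a $2d\times2d$ matrix. We assume that:

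- the coefficients of $F$ and the entries of $S$ are holomorphic near $\theta=\eta=0$ and real for real parameters;
- at $\theta=\eta=0$, the part of $F$ of weight $2k$ is $\frac12p^2+V_{2k}(y)$.

For $Z\in\mathbb C^{2d}$ put

$$F_Z(y,p)=F\big((y,p)+SZ;\theta,\eta\big),\qquad H_Z=F_Z\big(x-\tfrac\theta2\Theta p,\;p\big)^w.\tag{9}$$

For real parameters we take the Friedrichs extension.

Fix an eigenvalue $\lambda_0$ of $F(x,p;0,0)^w$, of multiplicity $r$. Let $\Gamma$ be a small circle around it, and let $Q_Z$ be the Riesz projection of $H_Z$ for $\Gamma$. Define

$$\mathcal W(Z;\theta,\eta)=\pi^{-d}\,\mathrm{tr}\,[\Pi Q_Z],\qquad E(\theta,\eta)=\mathrm{tr}\,[H_ZQ_Z].\tag{10}$$

On a NC space we have $F=\frac12p^2+V(y)$ and $S=1$. By (2), $\mathcal W$ is then the Wigner function in the variables $Z=(X,P)$. For $r=1$ it solves $H\star\mathcal W=\mathcal W\star H=E\mathcal W$ [4]. For $r>1$, $\mathcal W$ and $E$ are sums over the states into which the level splits.

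Individual states of a planar central potential are also covered. Take $\Theta=\epsilon$, with $\epsilon_{12}=1$, and add to $F$ a real multiple $\gamma L$ of the conserved angular momentum

$$L=x\cdot\epsilon p=y\cdot\epsilon p+\tfrac\theta2p^2.$$

The new $F$ satisfies our assumptions. Each radial problem has simple spectrum, so a given state with $L=\ell$ is nondegenerate for all but countably many $\gamma$. Its Wigner function is unchanged, and its energy is shifted by $\gamma\ell$.

**Theorem 1.** *For each $0<\varphi_0<\pi/(k+1)$ there are $\theta_0,\eta_0>0$ such that $\mathcal W$ and $E$ extend holomorphically to*

$$0<|\theta|<\theta_0,\qquad|\arg\theta|<\varphi_0,\qquad|\eta|<\eta_0,\qquad Z\in\mathbb C^{2d}.$$

*There they satisfy (6) with exponent $\sigma$, uniformly in $\eta$ and for $Z$ in compact sets. The coefficients are holomorphic in $(\eta,Z)$.*

*Proof.* Constants below are uniform for $Z$ in a fixed compact set.

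*Step 1: a uniform lower bound.* Put $y_h=x-\frac h2\Theta p$ for $0\le h\le1$. Let $G$ be a real polynomial of weight at most $2k$ whose top part is at least $c(|p|^2+|y|^{2k})$. We claim that

$$G(y_h,p)^w\ge-C\quad\text{on }\mathcal S,\tag{11}$$

uniformly in $h$ and for bounded coefficients.

Indeed, this operator is the anti-Wick quantization of $e^{-\Delta/4}G(y_h,p)$, where $\Delta$ is the Laplacian in $(x,p)$. In the coordinates $(y_h,p)$, $\Delta$ has bounded constant coefficients and lowers the weight. The anti-Wick symbol therefore has the same top part as $G$ and is uniformly bounded below. Positivity of anti-Wick quantization gives (11).

Choose $C_0$ so that $q_h=(|p|^2+|y_h|^{2k})^w+C_0\ge1$. By (11), every real polynomial $G$ of weight at most $2k$ obeys $\pm G(y_h,p)^w\le Cq_h$. In particular,

$$\hat x^2+\hat p^2\le Cq_h.\tag{12}$$

Now write $\theta=he^{i\varphi}$ with $|\varphi|\le\varphi_0$, and define

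$$K(h,\varphi)=F_Z\big(e^{i\varphi/2}y_h,\;e^{-i\varphi/2}p\big)^w.\tag{13}$$

After multiplication by $e^{-i(k-1)\varphi/2}$, the top part of its symbol has real part

$$\cos\tfrac{(k+1)\varphi}2\,\big(\tfrac12p^2+V_{2k}(y_h)\big)+O(h+|\eta|)\,\big(|p|^2+|y_h|^{2k}\big).$$

The cosine is bounded below by a positive constant. For small $h$ and $\eta$, (11) gives

$$\mathrm{Re}\big(e^{-i(k-1)\varphi/2}K\big)\ge cq_h-C,\qquad|\langle u,Ku\rangle|\le C\langle u,q_hu\rangle.\tag{14}$$

So, up to a phase, $K$ defines an m-sectorial operator whose form domain is the $q_h$-completion of $\mathcal S$. Its resolvent is compact by (12).

*Step 2: holomorphy.* For $h>0$, the real dilation $x\to h^{1/2}x$, $p\to h^{-1/2}p$ commutes with $\Pi$. It turns $K$ into

$$F_Z(\theta^{1/2}y_1,\theta^{-1/2}p)^w.$$

This operator has a fixed form domain. Locally it is a holomorphic family of type (B) in $(\theta,\eta,Z)$, up to a constant phase [16].

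The spectrum, with multiplicities, is independent of $Z$. To see this, note that phase space translations give an entire family with compact resolvent, and real translations are unitary. The eigenvalues are therefore constant. The same argument with dilations shows that the spectrum of $K(0,\varphi)$ is independent of $\varphi$.

*Step 3: stability at $h=0$.* Take a convergent sequence of parameters with $h\to0$. By (14), the resolvents $R_j$ exist at a common point. By (12) and (14), they map the unit ball into a fixed compact subset of $L^2$.

The adjoint operators converge on $\mathcal S$, which is a core for the limit. Hence $R_j^*\to R^*$ strongly. For any finite-rank projection $J$ this gives $\|J(R_j-R)\|\to0$. Compactness lets us choose $J$ with $\|(1-J)R_j\|$ and $\|(1-J)R\|$ uniformly small. Thus $R_j\to R$ in norm.

Consequently, for small $\theta_0,\eta_0$, the circle $\Gamma$ lies in the resolvent set of $K$ and its Riesz projection $Q$ has rank $r$. By Step 2, $\theta_0$ and $\eta_0$ do not depend on $Z$. Continuity and compactness give

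$$\|(K-\zeta)^{-1}\|\le C,\qquad\zeta\in\Gamma,\quad0\le h\le\theta_0.\tag{15}$$

The functions $\pi^{-d}\mathrm{tr}[\Pi Q]$ and $\mathrm{tr}[KQ]$ are the required holomorphic extensions, and they are bounded.

*Step 4: the expansion along a ray.* Expand $K=\sum_nh^nK_n$ at fixed $\varphi$. Each power of $h$ coming from $y_h$ replaces an $x$ by a $p$, and those coming from the coefficients do not change the weight. Hence $K_n$ has weight at most $2k+n(k-1)$, and Cauchy's inequalities give

$$\|K_nu\|_j\le C^{n+1}\|u\|_{j+2k+n(k-1)}.$$

Write $K-\sum_{n<m}h^nK_n=h^mK^{[m]}$. These remainders have degree at most $2k$, so

$$\|K^{[m]}u\|\le C^{m+1}\|u\|_{2k^2}.$$

Let $Q^0$ be the Riesz projection of $K_0$, and let $f$ be a unit vector in its range. For $\zeta\in\Gamma$ define

$$u_0=(K_0-\zeta)^{-1}f,\qquad u_n=-(K_0-\zeta)^{-1}\sum_{l=1}^nK_lu_{n-l}.\tag{16}$$

We claim that, for a sufficiently large $D$,

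$$\|u_n\|_{j+2k}\le D^{n+1}M_{j+n(k-1)}\qquad\text{for all }j,n\ge0.\tag{17}$$

Lemma 1 gives the case $n=0$. If (17) holds below $n$, the sum in (16) has $j$-norm at most

$$C\sum_{l\ge1}(C/D)^l\,D^{n+1}M_{j+n(k-1)}.$$

Lemma 1(a) closes the induction when $D$ is large.

By construction,

$$(K-\zeta)\sum_{n<N}h^nu_n=f+h^N\sum_{n<N}K^{[N-n]}u_n.$$

We have $M_{2k^2+N(k-1)}\le C^{N+1}(N!)^\sigma$. So (15) and (17) imply

$$\Big\|(K-\zeta)^{-1}f-\sum_{n<N}h^nu_n\Big\|\le C^{N+1}(N!)^\sigma h^N.\tag{18}$$

Integration over $\Gamma$ shows that $Qf$ and $KQf$ have Gevrey expansions in $h$ with exponent $\sigma$. The same proof applies to $Q^*g$ for $g$ in the range of $(Q^0)^*$.

Choose an orthonormal basis $f_a$ of the range of $Q^0$. Put $g_a=(Q^0)^*f_a$ and $G_{ab}=\langle g_a,Qf_b\rangle$, so that $G=1+O(h)$. For small $h$,

$$\mathrm{tr}[\Pi Q]=\sum_{a,b}(G^{-1})_{ba}\langle Q^*g_a,\Pi Qf_b\rangle,\qquad
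\mathrm{tr}[KQ]=\sum_{a,b}(G^{-1})_{ba}\langle g_a,KQf_b\rangle.\tag{19}$$

Both traces thus have Gevrey expansions with exponent $\sigma$, uniformly in $\varphi$. They are bounded, so enlarging $C$ extends the estimates to all $h\le\theta_0$.

*Step 5: independence of the ray.* Let $c_n(\varphi)$ be the coefficients found for either function, which we call $f(\theta)$. Suppose that $c_n(\varphi)=c_n(0)e^{in\varphi}$ for $n<N$. Then

$$\theta^{-N}\Big(f(\theta)-\sum_{n<N}c_n(0)\theta^n\Big)$$

is bounded and holomorphic in the sector, with radial limits $c_N(\varphi)e^{-iN\varphi}$. By Lindelöf's theorem these limits coincide. Induction proves (6). The coefficients are locally uniform limits of functions holomorphic in $(\eta,Z)$, and so are holomorphic. ∎

Equations (16) and (19) compute every coefficient from the problem at $\theta=0$. For $k=2$ we have $\sigma=1/3$ and may choose $\pi/6<\varphi_0<\pi/3$. Then $\mathcal W$ and $E$ are Borel sums of order $3$.

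We next show that these conclusions cannot be improved.

**Theorem 2.** *On the NC plane, with $\Theta=\epsilon$, let $V=\kappa|X|^2+|X|^{2k}$ with $\kappa\ge0$. Let $E(\theta)\sim\sum E_n\theta^n$ be the energy of any state of definite angular momentum $\ell$.*

*(a) It is not true that for every $\delta>0$ there is a $C_\delta$ with*

$$\Big|E(\theta)-\sum_{n<N}E_n\theta^n\Big|\le C_\delta\,\delta^N(N!)^\sigma\theta^N\tag{20}$$

*for all $N$ and all $\theta$ in some interval $(0,\theta_\delta]$. In particular, $\sigma$ cannot be lowered.*

*(b) If $k=2$, then*

$$0<\limsup_{n\to\infty}\left|\frac{E_n}{\Gamma(1+n/3)}\right|^{1/n}<\infty.$$

*(c) If $k\ge3$ and $\kappa=0$, then $E$ is not a Borel sum of any order.*

*The same statements hold for the Wigner function, in the supremum norm on the complex ball $|Z|\le1$.*

The proof uses the two-oscillator description of central potentials (compare Ref. [17]). The operators $\hat X'=\hat x+\frac\theta2\epsilon\hat p$ commute with $\hat X$. So

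$$a=\frac{\hat X_1+i\hat X_2}{\sqrt{2\theta}},\qquad b=\frac{\hat X_1'-i\hat X_2'}{\sqrt{2\theta}}$$

are independent annihilation operators, and

$$\tfrac\theta2\hat p^2=a^\dagger a+b^\dagger b+1-ab-a^\dagger b^\dagger,\qquad L=b^\dagger b-a^\dagger a.$$

The Weyl-ordered $|X|^{2k}$ equals $\theta^kc_k(a^\dagger a)$. Integrating $|X|^{2k}$ against the generating function of the one-mode Wigner functions gives

$$\sum_nc_k(n)s^n=\frac{k!\,(1+s)^k}{(1-s)^{k+1}}.$$

Hence $(n+1)^k\le c_k(n)\le C(n+1)^k$.

In the sector $L=\ell$, the eigenvalue equation is the recurrence

$$\beta_{j+1}\Phi_{j+1}=\delta_j\Phi_j-\beta_j\Phi_{j-1},\qquad\Phi_{-1}=0,\quad\Phi_0=1,\tag{21}$$

where $\beta_j=\sqrt{j(j+|\ell|)}$, $n_j=j+\max(0,-\ell)$ and

$$\delta_j=2j+|\ell|+1+\kappa\theta^2(2n_j+1)+\theta^{k+1}c_k(n_j)-\theta E.$$

Equation (21) defines polynomials $\Phi_j(\theta,E)$. At a true eigenvalue they form a square-summable sequence. Note also that $E_0>0$.

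**Lemma 2.** *Let $\varphi_*\in(0,\pi)$ satisfy $\sin((k+1)\varphi_*)<0$ and $\kappa\sin2\varphi_*\le0$. Let $\Omega$ be a bounded domain containing $[1,2]$ and $e^{i\varphi_*}$. There is an $M$ such that no sequence $h\to0$ admits holomorphic functions $\mathcal E_h$ on $h\Omega$ with*

$$\sup_{h\Omega}|\mathcal E_h-E_0|\to0,\qquad\sup_{[h,2h]}|\mathcal E_h-E|\le\exp(-Mh^{-1/\sigma}).$$

*Proof.* Suppose that such functions exist. Put $\nu=h^{-1/\sigma}$, so that $h^{k+1}=\nu^{-(k-1)}$. Let $n=\lceil t\nu\rceil$, where $t\ge1$ will be fixed later. We estimate $f(\theta)=\Phi_n(\theta,\mathcal E_h(\theta))$ in three ways, for small $h$ and with constants independent of $t$ and $h$.

*On all of $h\Omega$.* For $|E-E_0|\le1$ we have $|\delta_{j-1}|/\beta_j\le C(1+(j/\nu)^{k-1})$. Also $\beta_{j-1}\le\beta_j$. Therefore

$$|\Phi_j|\le\prod_{i=1}^jC\big(1+(i/\nu)^{k-1}\big),\qquad|\Phi_n|\le(Ct^{k-1})^n.\tag{22}$$

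*On the segment $[h,2h]$.* At the true eigenvalue,

$$\delta_j-\beta_j-\beta_{j+1}\ge\theta\big(\theta^k(j+1)^k-E(\theta)\big)>0\qquad\text{for }j\ge C/h.$$

Since $\Phi_j\to0$, (21) forces the maximum of $|\Phi_j|$ to occur at some $j<C/h\le\nu$. The first bound in (22) then gives $|\Phi_n(\theta,E(\theta))|\le C^n$.

By (22) and Cauchy's inequality in $E$, replacing $E(\theta)$ by $\mathcal E_h(\theta)$ changes this value by at most $C(Ct^{k-1})^ne^{-M\nu}$. Choose $M$, depending on $t$, so that this is at most $1$. Thus

$$|f|\le C^n\quad\text{on }[h,2h].\tag{23}$$

*At the point $\theta_*=he^{i\varphi_*}$.* Here $\mathrm{Im}(\theta_*\mathcal E_h)>0$, so $\mathrm{Im}\,\delta_j\le-ch^{k+1}(j+1)^k$. The ratios $r_j=\beta_{j+1}\Phi_{j+1}/\Phi_j$ obey

$$r_0=\delta_0,\qquad r_j=\delta_j-\beta_j^2/r_{j-1}.$$

By induction they are well defined and $\mathrm{Im}\,r_j\le\mathrm{Im}\,\delta_j<0$. Using $n!\ge(n/e)^n$, we obtain

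$$|f(\theta_*)|\ge\prod_{j=1}^nc\,(j/\nu)^{k-1}\ge(ct^{k-1})^n.\tag{24}$$

Let $\omega>0$ be the harmonic measure of $[1,2]$ at $e^{i\varphi_*}$ in $\Omega\setminus[1,2]$. It is unchanged by scaling with $h$. The two-constants theorem, (22) and (23) give

$$|f(\theta_*)|\le\big(Ct^{(k-1)(1-\omega)}\big)^n.$$

This contradicts (24) once $t$ is fixed large enough. ∎

*Proof of Theorem 2.* (a) Assume (20). Then $|E_n|\le C_\delta\delta^n(n!)^\sigma$. Take

$$N=\lfloor(3e\delta h)^{-1/\sigma}\rfloor,\qquad\mathcal E_h(\theta)=\sum_{n<N}E_n\theta^n.$$

For $|\theta|\le3h$ the $n$-th term is at most $C_\delta e^{-n}$. By dominated convergence, $\mathcal E_h\to E_0$ uniformly on this disc. On $[h,2h]$ the error is at most $C_\delta e^{-N}$. For any given $M$, this is below $\exp(-Mh^{-1/\sigma})$ if first $\delta$ and then $h$ are small.

Since $(k+1)\pi/2>\pi$, there is a $\varphi_*\in(\pi/2,\pi)$ with $\sin((k+1)\varphi_*)<0$. Lemma 2 with $\Omega=\{|\theta|<3\}$ gives a contradiction.

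(b) Finiteness follows from Theorem 1. Suppose the upper limit is zero. Then the coefficients $b_n$ of $\mathcal B$ satisfy $|b_n|\le C_\delta\delta^n$ for every $\delta$.

For $0\le\zeta\le1/(2\delta)$, sum the tail of the series. For larger $\zeta$, use the bound $|\mathcal B(\zeta)|\le Ce^{(\zeta/R)^3}$. In both cases

$$\Big|\mathcal B(\zeta)-\sum_{n<N}b_n\zeta^n\Big|\le C_\delta(2\delta\zeta)^Ne^{(\zeta/R)^3}.$$

Insert this in (7) with $\theta^3\le R^3/2$. The remainder of $E$ is then at most $C_\delta(2^{4/3}\delta\theta)^N\Gamma(1+N/3)$. Since $\Gamma(1+N/3)\le(N!)^{1/3}$, this gives (20), contrary to (a).

(c) A Borel sum of order $\rho>1/\sigma$ would satisfy (20). If $\rho\le1/\sigma$, its sector has half-opening larger than $\pi\sigma/2$, and $\pi\sigma/2\ge\pi/(k+1)$ for $k\ge3$. The sector therefore contains a direction $\varphi_*$ slightly above $\pi/(k+1)$. Apply Lemma 2 to an annular subsector, with $\mathcal E_h$ the continuation of $E$ itself. This is again a contradiction.

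Finally, the state has parity $(-1)^\ell$, so $\mathcal W(0)=(-1)^\ell/\pi^2$. The star-genvalue equation gives

$$E=(-1)^\ell\pi^2\,(H\star\mathcal W)(0).$$

This is a finite combination of derivatives of $\mathcal W$ at $Z=0$, with coefficients polynomial in $\theta$. By Cauchy's inequalities, any of the excluded properties for $\mathcal W$ would imply the same property for $E$. ∎

## 4 Wigner functions for anharmonic oscillator in NC phase space

Now let the momenta fail to commute as well:

$$[\hat X_i,\hat X_j]=i\theta\Theta_{ij},\qquad[\hat P_i,\hat P_j]=i\eta\Upsilon_{ij},\qquad[\hat X_i,\hat P_j]=i\delta_{ij}.\tag{25}$$

The real antisymmetric matrices $\Theta,\Upsilon$ are arbitrary and may be singular. Our $\eta$ is the $\bar\theta$ of Ref. [1].

An all-orders result needs a shift that realizes (25) exactly. For small $\theta\eta$ take

$$\hat X=\hat x-\tfrac\theta2\Theta\hat p,\qquad\hat P=A\hat p+B\hat X,\tag{26}$$

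with

$$B=\eta\Upsilon\big(1+\sqrt{1+\theta\eta\,\Theta\Upsilon}\,\big)^{-1},\qquad A=1+\theta B\Theta.$$

The matrix $B$ is antisymmetric. Direct calculation gives

$$[\hat X_i,\hat P_j]=i(A^T+\theta\Theta B^T)_{ij}=i\delta_{ij},$$

$$[\hat P_i,\hat P_j]=i(2B+\theta B\Theta B)_{ij}=i\eta\Upsilon_{ij}.$$

The map $(x,p)\mapsto(X,P)$ has determinant $\det A=\det(1+\theta\eta\Upsilon\Theta)^{1/2}$. The NC Wigner function is the canonical one expressed in $Z=(X,P)$ and divided by this determinant. It does not depend on the choice of shift [4].

The Hamiltonian $\frac12\hat P^2+V(\hat X)$ has the form (9), with

$$F=\tfrac12(Ap+By)^2+V(y),\qquad S(X,P)=\big(X,\;A^{-1}(P-BX)\big).$$

These satisfy the assumptions of Section 3, and the Wigner function is $W=\mathcal W/\det A$. The extra factor is holomorphic near $\theta=\eta=0$. In the plane, (26) is rotation covariant, so the term $\gamma L$ again selects individual states. Theorem 1 and (7) now give our main result.

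**Theorem 3.** *Let $V$ be a real polynomial of degree $2k\ge4$ in $d$ variables with positive leading part. On the NC phase space (25), let $W$ be the Wigner function of one of the following:*

- *a nondegenerate level of $\frac12\hat P^2+V(\hat X)$;*
- *the whole group of states arising from a degenerate commutative level;*
- *a state of definite angular momentum, when $d=2$ and $V$ is central.*

*There are $\theta_0,\eta_0>0$ and functions $W_n(Z;\eta)$, entire in $Z$ and holomorphic for $|\eta|<\eta_0$, such that*

$$\Big|W(Z;\theta,\eta)-\sum_{n<N}W_n(Z;\eta)\,\theta^n\Big|\le C^{N+1}(N!)^{\frac{k-1}{k+1}}\,\theta^N\tag{27}$$

*for all $N\ge0$, $0<\theta<\theta_0$ and $|\eta|<\eta_0$. The constant is uniform for $Z$ in compact sets. Truncation at $N=\lfloor(eC\theta)^{-(k+1)/(k-1)}\rfloor$ leaves an error of at most $Ce^{-N}$.*

*If $V$ is quartic, then exactly*

$$W(Z;\theta,\eta)=\int_0^\infty e^{-t}\,\mathcal B(\theta t^{1/3};Z,\eta)\,dt,\qquad
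\mathcal B(\zeta;Z,\eta)=\sum_{n\ge0}\frac{W_n(Z;\eta)}{\Gamma(1+n/3)}\,\zeta^n,\tag{28}$$

*where the series converges near zero and is continued along the positive axis. The same conclusions hold for the energy.*

Theorem 2 is the case $\eta=0$. It shows that the exponent in (27) is optimal for every $k$, and that (28) has no general analogue for higher degrees.

As an illustration, take a central potential $V(r)$ in the plane, with $\Theta=\Upsilon=\epsilon$. In canonical variables the first-order perturbation is

$$-\tfrac12\big(\theta V'(r)/r+\eta\big)L,$$

which annihilates every state with $\ell=0$. For such a state, with commutative Wigner function $W^{c}$, only the change of variables contributes at first order:

$$W(X,P)=W^{c}\big(X+\tfrac\theta2\epsilon P,\;P-\tfrac\eta2\epsilon X\big)+O(\theta^2+\eta^2).\tag{29}$$

The same first-order calculation applies to the harmonic ground state. In the variables $(X,P)$, the substitution rule of Ref. [1] would give $W^c(X,P)$. It therefore misses the first-order term in (29).

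## 5 Concluding remarks

We have extended the Bopp shift calculation of Wigner functions from the planar harmonic oscillator at first order to polynomial oscillators of any degree and dimension at all orders. The expansion in $\eta$ converges, while the expansion in $\theta$ has the optimal Gevrey exponent $(k-1)/(k+1)$. For quartic potentials, (28) recovers the exact Wigner function from the perturbative coefficients. For $|X|^{2k}$ with $k\ge3$ the series is still exponentially accurate, but the Wigner function is not its Borel sum.

The results concern a fixed level and sufficiently small $\theta$ and $\eta$, and the sharpness statements are proved for the planar central potentials of Theorem 2. We have not located the singularities of $\mathcal B$, nor computed the exponentially small terms that occur in degree six and higher.
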